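\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Qw}{\mathcal Q_\omega}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Matrix Models for Full Amalgamated Free Products of MF Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unital full amalgamated free product $A*_DB$ is MF exactly when $A$ and $B$ have matrix models that agree on $D$. This was proved by Li and Shen for AF algebras $D$, and by Shulman in general. We strengthen the conclusion of this criterion and weaken its hypothesis. First, for arbitrary $D$, the given models already generate $A*_DB$ once one of them is conjugated by a suitable unitary, provided that they contain no nonzero projection of bounded rank. This holds with arbitrary prime C*-algebras in place of matrix algebras. Second, if $D$ is nuclear and its quotients satisfy the UCT, it is enough to match the eigenvalues of one self-adjoint matrix over $D$ at a time. The factors need not be nuclear or exact, and no faithful trace is assumed. Finally, we show that the eigenvalue criterion fails for a simple exact algebra $D$ satisfying the UCT.
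\end{abstract}

\section{Introduction}

A separable C*-algebra is MF, in the sense of Blackadar and Kirchberg \cite{BK}, when it has a \emph{matrix model}, that is, an embedding into some quotient $\prod M_{k_n}/\sum M_{k_n}$. Hadwin, Li and Shen \cite{HLS} proved that this property passes to unital full free products. It does not always pass to amalgamated ones.

Let $A\supseteq D\subseteq B$ be unital inclusions of separable C*-algebras. For $D$ finite-dimensional or AF, Li and Shen \cite[Theorems 5.1 and 5.3]{LS} proved that $A*_DB$ is MF if and only if there are unital embeddings
\begin{equation}\label{models}
q_1:A\to\prod M_{k_n}\Big/\sum M_{k_n},\qquad q_2:B\to\prod M_{k_n}\Big/\sum M_{k_n}
\end{equation}
that agree on $D$. Shulman \cite[Theorem B]{Sh} recently removed the restriction on $D$.

We consider two questions raised by this criterion. The first is whether $q_1$ and $q_2$ themselves can be used to embed $A*_DB$, and whether the target has to be built from matrices. The earlier proofs construct new and larger matrices. Theorem 5.1 below treats arbitrary sequence algebras and ultraproducts, and has the following consequence.

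\medskip\noindent\textbf{Corollary 5.1.} Let $D$ be arbitrary, and let $C$ be an ultraproduct of unital prime C*-algebras. Suppose that $q_1:A\to C$ and $q_2:B\to C$ are unital embeddings that agree on $D$, and that $\dim pCp=\infty$ for every nonzero projection $p\in q_1(A)\cup q_2(B)$. Then there is a unitary $u\in C\cap q_1(D)'$ such that $q_1$ and $\Ad u\circ q_2$ induce an embedding of $A*_DB$ into $C$.
\medskip

The second question is how much of the equality $q_1|_D=q_2|_D$ is needed. As it stands, it requires a simultaneous norm approximation of all elements of $D$. Shulman verifies it for amalgams of amenable groups by means of Schafhauser's classification results \cite{Sc}. These require a faithful trace on $D$, which a subalgebra of an MF algebra need not have. We obtain a necessary and sufficient condition that involves only eigenvalues.

\medskip\noindent\textbf{Theorem 5.2.} Suppose that $D$ is nuclear and that all its quotients satisfy the universal coefficient theorem (UCT). The following are equivalent.
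\begin{enumerate}
\item $A*_DB$ is MF.
\item There are unital embeddings \eqref{models} that induce the same map on the Cuntz semigroup of $D$.
\item For every $k$ and every self-adjoint $d\in M_k(D)$ there are unital embeddings \eqref{models}, which may depend on $d$, such that $q_1(d)$ and $q_2(d)$ are unitarily equivalent.
\item $M_k(A)*_{C^*(1,d)}M_k(B)$ is MF for every $k$ and every self-adjoint $d\in M_k(D)$.
\end{enumerate}

The hypothesis covers all inductive limits of type I algebras and all simple nuclear algebras satisfying the UCT. Nothing further is assumed about $A$ and $B$. One would like the same statement for every $D$, but it is false.

\medskip\noindent\textbf{Theorem 5.3.} There are MF algebras $A\supseteq D\subseteq B$, with $D$ simple, exact, monotracial and KK-equivalent to $C(\mathbb T)$, for which (2)--(4) hold but $A*_DB$ has no nonzero MF quotient.
\medskip

The main step towards Theorem 5.2 is a uniqueness theorem for homomorphisms into the ultrapower of the universal UHF algebra. For full homomorphisms it is due to Schafhauser \cite{Sc}; see Hua and White \cite{HW} for a version without amplification. Earlier uniqueness theorems in terms of ranks, for special domains, are in \cite{DH,Ro}. We follow Schafhauser's strategy, replacing the trace-kernel ideal by a finite chain of ideals that depends on the required accuracy.

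The paper is organized as follows. Section 2 describes ranks and ideals in the ultrapower. Section 3 collects what we need from ideal-related KK-theory, and Section 4 proves the uniqueness theorem. Section 5 treats amalgamation over arbitrary, nuclear and exact algebras in turn. Section 5.1 is independent of Sections 3 and 4.

\section{Definitions and Preliminaries}

\subsection{Matrix Models and Ultraproducts}

The algebras $A,B,D$ are always separable and unital, and inclusions between them are unital. Ideals are closed and two-sided. A map and its matrix amplifications have the same name, and c.p.\ means completely positive.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Ultraproducts of C*-algebras are taken in norm. We use Kirchberg's \emph{$\eps$-test} \cite[Lemma 3.1]{KR2}. It says that, for functions $f_{j,n}:X_n\to[0,\infty)$ on sets $X_n$, if any finitely many of the limits $\lim_\omega f_{j,n}(x_n)$, $j\in\mathbb N$, can simultaneously be made arbitrarily small, then one sequence $(x_n)$ makes them all zero. In particular, approximately unitarily equivalent homomorphisms from a separable algebra to a unital ultraproduct are unitarily equivalent.

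Let $\Q$ be the universal UHF algebra and $\Qw$ its ultrapower. The trace $\tr$ of $\Q$ is extended to matrices without normalization. Representing sequences are always taken in the dense union of an increasing sequence of matrix subalgebras of $\Q$. The \emph{rank} of a term of such a sequence is the trace of its range projection.

A separable unital subalgebra of $\Qw$ has a unital matrix model along which norms converge: pass to a subsequence. Conversely, a unital MF algebra embeds unitally in $\Qw$: take direct sums over long blocks of indices. Thus a condition witnessed by countably many elements can be moved between $\Qw$ and the quotients in \eqref{models}.

The relative commutant of a unital matrix subalgebra of $\Q$ is isomorphic to $\Q$. This has two consequences.
\begin{itemize}
\item[(Q1)] Every separable subset of $\Qw$ commutes with a unital copy of $\Q$.
\item[(Q2)] For a finite set $G\subseteq\Qw$, there is an isomorphism $M_2(\Qw)\to\Qw$ sending $x\oplus x$ to $x$ for all $x\in G$.
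\end{itemize}

\subsection{Ranks and Ideals}

Let $\mathbb F$ be the totally ordered rational vector space of bounded rational sequences, modulo equality on a set in $\omega$. For $s,r\ge0$ in $\mathbb F$, write $s\ll r$ if $ns\le r$ for all $n\in\mathbb N$. A projection $p$ over $\Qw$ is represented by projections $p_n$, and we put $\rk p=(\tr p_n)\in\mathbb F$.

The following standard facts are checked coordinatewise. Two projections satisfy $p\precsim q$ exactly when $\rk p\le\rk q$. The algebra $\Qw$ has real rank zero, $K_0(\Qw)=\mathbb F$ and $K_1(\Qw)=0$. Every nonzero corner of $M_k(\Qw)$ is isomorphic to $\Qw$.

Ideals of $\Qw$ are generated by projections, so they are totally ordered. For $0<r\le1$ in $\mathbb F$, let $J_r$ be the ideal generated by a projection of rank $r$, and let $J_r^-$ be the largest ideal containing no such projection. Their projections are those of rank at most a multiple of $r$ and those of rank $\ll r$, respectively. For a projection $p\in J_r\setminus J_r^-$, the ideal $pJ_r^-p$ is the trace-kernel ideal of $p\Qw p$. The quotient is the tracial ultrapower $\mathcal R^\omega$ of the hyperfinite II$_1$ factor.

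A nonzero hereditary subalgebra $N\subseteq\Qw$ is Morita equivalent to a directed limit of ideals $J_r$, and each $J_r$ is Morita equivalent to a corner. Hence $K_1(N)=0$, and $K_0(N)$ is the convex subgroup of $\mathbb F$ generated by the ranks of the projections in $N$. It is a rational subspace, and $K_0(N\cap J)=K_0(N)\cap K_0(J)$ for every ideal $J$.

For a self-adjoint matrix $x$ over $\Qw$ with chosen self-adjoint representatives $x_n$, let $P_t(x)$ be the projection represented by $1_{(t,\infty)}(x_n)$. An element $z$ belongs to an ideal exactly when all $P_t(z^*z)$ with $t>0$ do. Therefore, if the ranks of the $z_n$ are $O(r_n)$, then
\begin{equation}\label{HS}
z\in J_r^-\iff\lim\nolimits_\omega r_n^{-1}\tr(z_n^*z_n)=0.
\end{equation}

\subsection{Isospectral Homomorphisms}

\begin{definition}
Unital homomorphisms $\phi,\psi:D\to\Qw$ are \emph{isospectral} if $\phi(d)$ and $\psi(d)$ are unitarily equivalent for every $k$ and every self-adjoint $d\in M_k(D)$. The unitary may depend on $d$.
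\end{definition}

Isospectral homomorphisms satisfy $\phi^{-1}(J)=\psi^{-1}(J)$ for every ideal $J$.

\begin{lemma}\label{weyl}
Each of the following implies that $\phi$ and $\psi$ are isospectral.
\begin{itemize}
\item[(a)] $\phi((d-s)_+)$ and $\psi((d-s)_+)$ are Cuntz equivalent for all rational $s$ and all $d$ in a dense set of self-adjoint matrices over $D$.
\item[(b)] $\phi$ and $\psi$ induce the same faithful trace on $D$ and the same map on $K_0(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
Unitary orbits are closed, so a dense set of $d$ suffices. We show that
\begin{equation}\label{interlace}
\rk P_t(\phi(d))\le\rk P_s(\psi(d))\qquad(s<t\text{ rational}).
\end{equation}
Apply this inequality and its mirror image on a finite grid of mesh $\eta$. For $\omega$-almost all $n$, the ordered eigenvalue lists of the two representatives, taken in a common matrix algebra, then differ by at most $2\eta$. This gives unitary equivalence.

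In case (a), $P_t(\phi(d))\precsim\phi((d-s)_+)\sim\psi((d-s)_+)\precsim P_s(\psi(d))$.

In case (b), if the spectrum of $d$ misses $(s,t)$, use the $K_0$-class of $1_{[t,\infty)}(d)$. Otherwise choose continuous functions $1_{[t,\infty)}\le f\le g\le1_{(s,\infty)}$ with $f(d)\ne g(d)$. The trace of $f(d)$ is strictly less than that of $g(d)$, and \eqref{interlace} follows.
\end{proof}

\section{Basic Properties of Filtered KK-Theory}

Fix $m\ge1$. A \emph{filtered} algebra is a separable C*-algebra $C$ with ideals $0=C_0\subseteq\dots\subseteq C_m=C$. It is \emph{concentrated at $j$} if $C_{j-1}=0$ and $C_j=C$. For filtered algebras $C$ and $E$, a representation $\theta$ of $C$ on a Hilbert $E$-module $H$ is filtered if $\theta(C_i)H\subseteq HE_i$ for all $i$. Let $KK^f(C,E)$ be the group of homotopy classes of Kasparov cycles with filtered representations. This is a special case of Kirchberg's ideal-related KK-theory.

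We use the following facts from Meyer and Nest \cite[Section 3]{MN1}.
\begin{itemize}
\item These groups are the morphisms of a triangulated category. An extension of filtered algebras with a filtration-preserving c.p.\ contractive section gives an exact triangle.
\item Each $C\mapsto C/C_i$ defines an exact functor to the ordinary Kasparov category.
\item If $C$ is concentrated at $j$, then $KK^f(C,E)=KK(C,E_j)$.
\end{itemize}

The first lemma is a simple case of the universal coefficient theorem in \cite{MN2}.

\begin{lemma}\label{uct}
Let $D$ and $E$ be filtered. Suppose that $D$ is nuclear and each $D_i/D_{i-1}$ satisfies the UCT. Suppose also that $K_1(E_i)=0$ and that $K_0(E_i)$ is a rational vector space mapping injectively to $K_0(E)$, for all $i$. If $x\in KK^f(D,E)$ induces the zero map $K_0(D/D_i)\to K_0(E/E_i)$ for $0\le i<m$, then $x=0$.
\end{lemma}

\begin{proof}
Choose rational subspaces $V_i$ with $K_0(E_j)=\bigoplus_{i\le j}V_i$. They are injective abelian groups, so
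\[
G(C)=\bigoplus_{i=1}^m\Hom(K_0(C/C_{i-1}),V_i)
\]
is a cohomological functor. The projections $K_0(E/E_{i-1})=\bigoplus_{j\ge i}V_j\to V_i$ form an element $\xi\in G(E)$. Consider the natural map $KK^f(C,E)\to G(C)$, $y\mapsto y^*\xi$.

If $C$ is concentrated at $j$ and satisfies the UCT, this is the isomorphism $KK(C,E_j)\to\Hom(K_0(C),K_0(E_j))$. The same applies to suspensions of $C$. The quotient map $D_j\to D_j/D_{j-1}$ has a c.p.\ contractive section by the Choi--Effros theorem, and every section preserves the filtrations. Induction and the five lemma show that the natural map is bijective for $C=D$. By hypothesis $x^*\xi=0$.
\end{proof}

The second lemma is a weak form of the stable uniqueness theorem of Dadarlat and Eilers \cite{DE}; see \cite{Ga} for the ideal-related theory. We give a direct proof.

\begin{lemma}\label{stable}
Let $D$ and $E$ be filtered, and suppose that $D$ has a character $\chi$ vanishing on $D_{m-1}$. Let $\phi,\psi$ be unital filtered representations of $D$ on the module $E$, with $(\phi-\psi)(D)\subseteq E$ and $[\phi,\psi]=0$ in $KK^f(D,E)$. For finite $F\subseteq D$ and $\eps>0$, there are a unital filtered representation $\theta$ on $\ell^2(E)$ and a unitary $U\in1+\K(E\oplus\ell^2(E))$ such that
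\begin{equation}\label{su}
\|U(\phi\oplus\theta)(a)-(\psi\oplus\theta)(a)U\|<\eps\qquad(a\in F).
\end{equation}
\end{lemma}

\begin{proof}
Take a homotopy $(H_\pm,\pi_\pm,T:H_+\to H_-)$ over $C([0,1],E)$ from the given cycle to the zero cycle. By functional calculus we may assume that $\|T\|\le1$ and that $T=1$ at time $0$. The operator
\[
V=\begin{pmatrix}T&-(1-TT^*)^{1/2}\\(1-T^*T)^{1/2}&T^*\end{pmatrix}
\]
is unitary, and $\pi_+\oplus0$ and $V^*(\pi_-\oplus0)V$ differ by compact operators. Add the zero representation on the standard module and apply Kasparov's stabilization theorem. Then make each representation $\pi$ unital by adding $\chi(\cdot)(1-\pi(1))$.

We obtain strictly continuous paths $\Phi_t,\Psi_t$ of unital filtered representations on $\ell^2(E)$ whose difference is compact and pointwise norm continuous. Moreover $\Phi_1=\Psi_1$, and the pair $(\Phi_0,\Psi_0)$ is unitarily equivalent to $(\phi\oplus\chi1,\psi\oplus\chi1)$.

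Let $\eta=\eps/8$. An approximate unit of $E\otimes\K$ is also one for $C([0,1],E\otimes\K)$, and its convex hull contains a quasicentral one. So there is a positive contraction $h\in E\otimes\K$ with the following property. For all $t$ and $a\in F$, the operators $s=h^{1/2}$ and $c=(1-h)^{1/2}$ commute with $\Phi_t(a)$ and $\Psi_t(a)$ up to less than $\eta$, and $\|c(\Phi_t-\Psi_t)(a)\|<\eta$. Choose $0=t_0<\dots<t_n=1$ so that $s\Phi_t(a)$ and $s\Psi_t(a)$ vary by less than $\eta$ on each subinterval.

The rotation $R=\left(\begin{smallmatrix}c&-s\\s&c\end{smallmatrix}\right)$ is a compact perturbation of $1$. For equal or adjacent partition points $t,t'$, an entrywise estimate gives
\[
\|R(\Phi_t\oplus\Psi_{t'})(a)-(\Psi_t\oplus\Phi_{t'})(a)R\|<4\eta\qquad(a\in F).
\]
Put $\Theta=\bigoplus_{j=1}^n(\Psi_{t_j}\oplus\Phi_{t_j})$. Since $\Phi_1=\Psi_1$, the unitary $R^{\oplus n}\oplus1$ carries $\Phi_0\oplus\Theta$ to within $4\eta$ of $\Psi_0\oplus\bigoplus_{j=1}^n(\Phi_{t_j}\oplus\Psi_{t_j})$ on $F$. The unitary $1\oplus R^{\oplus n}$ carries the latter to within $4\eta$ of $\Psi_0\oplus\Theta$. Take $\theta=\chi1\oplus\Theta$.
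\end{proof}

\section{Isospectral Embeddings of Nuclear C*-algebras}

In the lemmas of this section, $D$ is nuclear and $\phi,\psi:D\to\Qw$ are isospectral unital embeddings. Put $I_r=\phi^{-1}(J_r)$ and $I_r^-=\phi^{-1}(J_r^-)$. There may be uncountably many such ideals. We first show that finitely many suffice for a given accuracy. The first two lemmas are in the spirit of the ideal-preserving approximations of Kirchberg and R{\o}rdam \cite{KR1}.

\begin{lemma}\label{chain}
For finite $F\subseteq D$ and $\eps>0$, there are $0<r_1\ll\dots\ll r_m=1$ and c.p.\ maps $\alpha_i:D\to M_{n_i}$ and $\beta_i:M_{n_i}\to I_{r_i}$ such that $\alpha_i(I_{r_i}^-)=0$ and
\[
\Big\|a-\sum_i\beta_i\alpha_i(a)\Big\|<\eps\qquad(a\in F).
\]
\end{lemma}

\begin{proof}
Put $I_{r_0}=0$. Call an ideal of $\Qw$ \emph{reachable} if it is zero, or if it equals $J_{r_l}$ for a chain $r_1\ll\dots\ll r_l$ with the following property. For each $i$ there is a composition $T_i$ of c.p.\ maps $D\to D/I_{r_i}^-\to M_{n_i}\to D$ such that
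\begin{equation}\label{step}
\dist(a-T_i(a),I_{r_{i-1}})<\eps\qquad(a\in F).
\end{equation}

Let $J$ be the closed union of the reachable ideals, and put $I=\phi^{-1}(J)$. Suppose that $J\ne\Qw$. Since $D/I$ is nuclear and c.p.\ maps on matrix algebras lift, there are c.p.\ maps $\alpha:D\to M_n$ and $\beta:M_n\to D$ with $\alpha(I)=0$ and $\dist(a-\beta\alpha(a),I)<\eps$ on $F$. For any ideal $J'$ we have $\dist(b,\phi^{-1}(J'))=\dist(\phi(b),J')$. Hence these inequalities still hold with $\phi^{-1}(J')$ in place of $I$, for some reachable $J'$.

On the other hand, $J$ is the intersection of the ideals $J_r^-$ with $J_r\not\subseteq J$. So the norm of $M_n(D/I)$ is the supremum of the norms of the corresponding nested quotients $M_n(D/I_r^-)$. By the Hahn--Banach theorem, their positive functionals are weak* dense in those of $M_n(D/I)$. Positive functionals on $M_n(D)$ correspond to c.p.\ maps $D\to M_n$. We may therefore perturb $\alpha$, keeping the inequalities, so that it vanishes on one of these $I_r^-$. Then $J_r$ is reachable, a contradiction.

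Thus $J=\Qw$. As $\Qw$ is unital, it is itself reachable, and we get a chain satisfying \eqref{step} with $r_m=1$.

We now glue the $T_i$ by downward induction, starting with $T=T_m$. Suppose that $\dist(a-T(a),I_{r_i})<\eps$ on $F$. For $h$ in a quasicentral approximate unit of $I_{r_i}$, put
\[
T'(a)=(1-h)^{1/2}T(a)(1-h)^{1/2}+h^{1/2}T_i(a)h^{1/2}.
\]
Write $a-T(a)=c+b$ and $a-T_i(a)=c'+b'$, where $\|c\|,\|c'\|<\eps$, $b\in I_{r_i}$ and $b'\in I_{r_{i-1}}$. Modulo $I_{r_{i-1}}$, and up to an error tending to zero along the approximate unit, $a-T'(a)$ equals
\[
(1-h)^{1/2}c(1-h)^{1/2}+h^{1/2}c'h^{1/2}.
\]
This has norm at most $\max(\|c\|,\|c'\|)$. So $\dist(a-T'(a),I_{r_{i-1}})<\eps$ on $F$ for suitable $h$. The new summand takes values in $I_{r_i}$, and the old summands stay in their ideals. The case $i=1$ finishes the proof.
\end{proof}

\begin{lemma}\label{dominate}
Let $F,\eps,r_1,\dots,r_m$ be as in Lemma \ref{chain}. Let $\sigma:D\to\Qw$ be a c.p.\ contraction with $\sigma(I_{r_i})\subseteq J_{r_i}^-$ for all $i$. For each $\lambda\in\{\phi,\psi\}$ there is $v\in\Qw$ with $\|v^*\lambda(a)v-\sigma(a)\|<\eps$ for $a\in F$.
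\end{lemma}

\begin{proof}
It suffices to approximate $\sum_i\sigma\beta_i\alpha_i$ arbitrarily well on $F$. Take the square root of the Choi matrix of $\sigma\beta_i$, which has entries in $J_{r_i}^-$. Approximate the positive functional on $M_{n_i}(D/I_{r_i}^-)$ associated with $\alpha_i$ by positive combinations of pure states. This reduces the problem to a sum of, say, $L$ maps of the form
\begin{equation}\label{elementary}
a\mapsto\sum_{j,k}\rho(c_j^*ac_k)\,x_j^*x_k.
\end{equation}
Here $c_j\in D$, $x_j\in J_r^-$, and $\rho$ is a pure state vanishing on $I_r^-$, where $r$ is one of the $r_i$.

By (Q1), $\lambda(D)$ commutes with a unital copy of $M_L$. Assign a different diagonal matrix unit $z$ to each of the $L$ maps. If we approximate each map using some $v\in z\Qw$, the sum of these elements approximates the sum of the maps, because the cross terms vanish.

In \eqref{elementary} we may assume that $gx_j=x_j$ for a projection $g\in J_r^-$. Fix $0<\eta<1$. By excision of pure states \cite{AAP}, there is a positive contraction $h\in D$ with $\rho(h)=1$ and $\|h(c-\rho(c))h\|<\eta$ for all $c=c_j^*ac_k$, $a\in F$. The element $b=(h-1+\eta)_+$ has $\rho(b)>0$, so $\lambda(b)\notin J_r^-$. Since $\lambda(b)$ is a sum of $L$ conjugates of $z\lambda(b)$, also $z\lambda(b)\notin J_r^-$.

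The hereditary subalgebra generated by $z\lambda(b)$ therefore contains a projection $f\notin J_r^-$, and $\rk g\le\rk f$. Choose $w$ with $w^*w=g$ and $ww^*\le f$. Then $\|\lambda(h)w-w\|\le\eta$, and hence
\[
\|w^*\lambda(c)w-\rho(c)g\|\le\eta+4\eta\|c\|.
\]
For small $\eta$, the element $v=\sum_j\lambda(c_j)wx_j\in z\Qw$ gives the required approximation.
\end{proof}

Next we match $\phi$ and $\psi$ to first order at each of finitely many scales.

\begin{lemma}\label{first}
Given $0<r_1\ll\dots\ll r_m=1$, we can conjugate $\psi$ by a unitary so that
\begin{equation}\label{agree}
(\phi-\psi)(I_{r_i})\subseteq J_{r_i}^-\qquad(1\le i\le m).
\end{equation}
\end{lemma}

\begin{proof}
Let $r\ll s\le1$, or let $r=s=1$. We claim that there is a unitary $u\in1+J_s$ with $(\phi-\Ad u\circ\psi)(I_r)\subseteq J_r^-$. The lemma follows by applying the claim to $r_m,\dots,r_1$ in turn, with $r_i\ll s\ll r_{i+1}$ for $i<m$. Since $J_s\subseteq J_{r_{i+1}}^-$, each step preserves the earlier ones.

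Let $h\in I_r$ be strictly positive, and let $H_l$ be the hereditary subalgebra generated by $(h-1/l)_+$. These nuclear algebras increase, and their union is dense in $I_r$. Form the coordinatewise join of $P_{1/l}(\phi(h))$, $P_{1/l}(\psi(h))$ and a projection of rank $r$. It is a projection $p\in J_r\setminus J_r^-$ whose corner contains $\phi(H_l)$ and $\psi(H_l)$.

For positive $b\in H_l$, write $\phi(b)=v\psi(b)v^*$ with $v$ unitary. Then $z=v\psi(b)^{1/2}$ lies in $p\Qw p$, with $z^*z=\psi(b)$ and $zz^*=\phi(b)$. So the two induced maps $H_l\to p\Qw p/pJ_r^-p\cong\mathcal R^\omega$ have the same trace. By Connes' theorem, such maps on a separable nuclear algebra are unitarily equivalent (see \cite[Section 1]{Sc}). Lifting the unitary, we get a unitary $u_l\in1+p\Qw p$ with $(\phi-\Ad u_l\circ\psi)(H_l)\subseteq J_r^-$.

Choose a dense sequence $(b_j)$ in $\bigcup H_l$. Write $r=(r_n)$ and $s=(s_n)$, and take representatives $x_{j,n}$ and $y_{j,n}$ of $\phi(b_j)$ and $\psi(b_j)$ of rank $O(r_n)$. Apply the $\eps$-test to
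\[
X_n=\{u\text{ unitary}:\operatorname{rank}(u-1)\le s_n\},\qquad
f_{j,n}(u)=r_n^{-1}\tr|x_{j,n}-uy_{j,n}u^*|^2.
\]
By \eqref{HS}, the $u_l$ verify its hypothesis, and its conclusion proves the claim.
\end{proof}

\begin{lemma}\label{zero}
Assume \eqref{agree}, and suppose that all quotients of $D$ satisfy the UCT. Filter $D$ by $D_i=I_{r_i}$. There is a separable subalgebra $E\subseteq J_1^-$ of real rank zero, filtered by $E_i=E\cap J_{r_i}^-$, with the following properties. Multiplication by $\phi$ and by $\psi$ gives filtered representations on $E$, their difference takes values in $E$, and $[\phi,\psi]=0$ in $KK^f(D,E)$.
\end{lemma}

\begin{proof}
Consider the hereditary subalgebra
\[
N=\{x\in\Qw:\ \phi(D_i)x\cup x\phi(D_i)\subseteq J_{r_i}^-\text{ for }1\le i\le m\}\subseteq J_1^-.
\]
By \eqref{agree}, replacing $\phi$ by $\psi$ gives the same algebra. So both $\phi(D)$ and $\psi(D)$ multiply $N$ into itself. For $a\in D$ and $b\in D_i$,
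\[
(\phi(a)-\psi(a))\phi(b)\equiv\phi(ab)-\psi(ab)\equiv0\pmod{J_{r_i}^-}.
\]
Taking adjoints as well, we get $(\phi-\psi)(D)\subseteq N$.

We choose a separable $E\subseteq N$ of real rank zero that contains $(\phi-\psi)(D)$ and is invariant under these multiplications. We also require that $K_1(E_i)=0$ and that the $K_0(E_i)$ embed as rational subspaces of $\mathbb F$, with
\[
K_0(E_i)=K_0(E)\cap K_0(J_{r_i}^-).
\]
By Section 2.2, $N$ has all these properties except separability. Their failures in a separable subalgebra are repaired by adjoining countably many elements of $N$, so $E$ is obtained as the closed union of a sequence of such enlargements. The six-term sequence now shows that
\begin{equation}\label{inject}
K_0(E/E_i)\to K_0(\Qw/J_{r_i}^-)
\end{equation}
is injective for $0\le i<m$, where $J_{r_0}^-=0$.

The algebras $D_i/D_{i-1}$ satisfy the UCT by the two-out-of-three property, so Lemma \ref{uct} applies. Lift a projection in $M_k(D/D_i)$ to a positive contraction $e\in M_k(D)$. Put $x=\phi(e)$ and $y=\psi(e)=vxv^*$, with $v$ unitary. These elements act on $M_k(E/E_i)$ as projections whose difference lies in that algebra. We must show that the pair has class zero in $K_0(E/E_i)$.

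Write $r=r_i$, and let $\equiv$ denote congruence modulo $M_k(J_r^-)$. It suffices to find equivalent projections $P,P'\in M_k(\Qw)$ with
\begin{equation}\label{cut}
(P-x)M_k(E)\equiv0,\qquad(P'-y)M_k(E)\equiv0,\qquad P-P'\equiv x-y.
\end{equation}
Indeed, modulo $J_r^-$ the pair $(P,P')$ then has the same difference as $(x,y)$ and induces the same multipliers. So \eqref{inject} sends the class in question to $[P]-[P']=0$.

For $i=0$, take $P=x$ and $P'=y$. Let $i\ge1$. If $f\in C[0,1]$ vanishes at $0$ and $1$, then $f(e)\in M_k(D_i)$. Hence $f(x)\in M_k(J_r)$, $f(x)\equiv f(y)$ and $f(x)M_k(E)\equiv0$. In particular,
\[
\mu(t)=\lim\nolimits_\omega\frac{\rk(P_{1/4}(x)-P_t(x))}{r}
\]
is a finite monotone function on $(1/4,3/4)$. Choose a point $t$ where it is continuous, and put $P=P_t(x)$ and $P'=vPv^*$. The inequalities $(P-x)^2\le3(x-x^2)$ and $(P'-y)^2\le3(y-y^2)$ give the first two parts of \eqref{cut}.

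For small $\delta>0$, let $g$ be continuous, equal to $0$ on $[0,t-\delta]$ and to $1$ on $[t+\delta,1]$. The function $g(s)-s$ vanishes at $0$ and $1$, so $g(x)-g(y)\equiv x-y$. Thus
\[
z:=P-P'-(x-y)\equiv(P-g(x))-v(P-g(x))v^*.
\]
The right side has representatives of rank at most $2\rk(P_{t-\delta}(x)-P_{t+\delta}(x))$. Counting singular values gives, for every $s>0$,
\[
\lim\nolimits_\omega\frac{\rk P_s(z^*z)}{r}\le2(\mu(t+\delta)-\mu(t-\delta)).
\]
Letting $\delta\to0$ shows that $z\equiv0$. This proves \eqref{cut}.
\end{proof}

We can now prove the uniqueness theorem. The passage through $\phi\oplus\psi$ at the end is taken from \cite{Sc}.

\begin{theorem}\label{unique}
Suppose that $D$ is nuclear and that all its quotients satisfy the UCT. Then isospectral unital homomorphisms $\phi,\psi:D\to\Qw$ are unitarily equivalent.
\end{theorem}

\begin{proof}
Dividing by the common kernel, assume that both maps are injective. Next replace $D$ by $D\oplus\C$, and the maps by $(a,c)\mapsto\phi(a)\oplus c$ and $(a,c)\mapsto\psi(a)\oplus c$ into $M_2(\Qw)\cong\Qw$. The hypotheses are preserved. A unitary conjugating the new maps commutes with $1\oplus0$, so its corner conjugates the old ones. We may therefore assume that $D$ has a character vanishing on $\phi^{-1}(J)$ for every proper ideal $J$.

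Let $F=F^*$ be a finite set of unitaries containing $1$, and let $0<\eps<1$. Choose a chain by Lemma \ref{chain}, arrange \eqref{agree} by Lemma \ref{first}, and choose $E$ by Lemma \ref{zero}. Lemma \ref{stable} gives $\theta$ and $U=1+X$ satisfying \eqref{su}. The operator in \eqref{su} is
\[
\Delta(a)=\big((\phi-\psi)(a)\oplus0\big)+X(\phi\oplus\theta)(a)-(\psi\oplus\theta)(a)X,
\]
a compact infinite matrix over $E$. We may thus let everything act on the Hilbert module $\Qw\oplus(\ell^2(E)\otimes_E\Qw)$ without changing the estimate.

Since $E$ has real rank zero, a small perturbation of $U$ gives $X=(1\oplus q_0)X(1\oplus q_0)$ for a projection $q_0$ in a matrix algebra over $E$, taken from an increasing approximate unit of $E\otimes\K$. Choose a projection $q\ge q_0$ in some $M_n(E)$ with $\|(1-q)\theta(a)q_0\|<\eps$ for $a\in F$. Since $\rk q\ll1$, there is a row $y$ over $\Qw$ with $y^*y=q$.

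Fix $\lambda\in\{\phi,\psi\}$. As $\theta$ is filtered, Lemma \ref{dominate} applies to $y\theta(\cdot)y^*$. It yields a row $v_1=v_1q$ with $\|v_1^*\lambda(a)v_1-q\theta(a)q\|<\eps$ on $F$. In particular $\|v_1^*v_1-q\|<\eps$. The polar part $v$ of $v_1$ satisfies
\[
v^*v=q,\qquad\|v^*\lambda(a)v-q\theta(a)q\|\le4\eps\qquad(a\in F).
\]
Expanding the square and using that $a$ is unitary, we get
\begin{equation}\label{intertwine}
\|(\lambda(a)v-v\theta(a))q_0\|^2\le8\eps+\|(1-q)\theta(a)q_0\|^2\le9\eps.
\end{equation}

Put $W=1\oplus v$. Then $U'=1+WXW^*$ is a unitary in $M_2(\Qw)$. From \eqref{intertwine} for $a$ and $a^*$, together with $\|X\|\le2$, we obtain
\[
\|U'(\phi\oplus\lambda)(a)-(\psi\oplus\lambda)(a)U'-W\Delta(a)W^*\|\le12\sqrt\eps.
\]
So $\phi\oplus\lambda$ and $\psi\oplus\lambda$ are conjugate to within $13\sqrt\eps$ on $F$. Using both choices of $\lambda$, we see that $\phi\oplus\phi$ and $\psi\oplus\psi$ are conjugate to within $26\sqrt\eps$ on $F$. By (Q2), so are $\phi$ and $\psi$. The $\eps$-test completes the proof.
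\end{proof}

\section{Full Amalgamated Free Products of MF Algebras}

\subsection{$D$ Is an Arbitrary C*-algebra}

Let $C$ be either $\prod C_n/\sum C_n$ or the ultraproduct of unital C*-algebras $C_n$. Let $q_1:A\to C$ and $q_2:B\to C$ be unital homomorphisms that agree on $D$. For a unitary $u\in C\cap q_1(D)'$, let $\Phi_u:A*_DB\to C$ be induced by $q_1$ and $\Ad u\circ q_2$.

For a homomorphism $\rho$ defined on $C$, let $\|w\|_\rho$ be the norm of the image of $w\in A*_DB$ in the full amalgamated free product
\[
\rho q_1(A)*_{\rho q_1(D)}\rho q_2(B).
\]
If $\rho$ is a representation on $H$, let $\dot\rho$ be its composition with $B(H)\to B(H)/\K(H)$.

The next proof combines Voiculescu's theorem with the convexity argument behind quasicentral approximate units \cite{Ar}. A related use of convexity in ultrapowers appears in \cite{Fa}, and a $2\times2$ symmetry is also used in \cite{Sh}.

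\begin{theorem}\label{rotate}
There is a unitary $u\in C\cap q_1(D)'$ such that
\[
\sup_\rho\|w\|_{\dot\rho}\le\|\Phi_u(w)\|\le\sup_\rho\|w\|_\rho\qquad(w\in A*_DB),
\]
where $\rho$ runs over the irreducible representations of $C$. The upper bound holds for every $u$. In particular, if no such $\rho$ sends an element of $q_1(A)\cup q_2(B)$ to a nonzero compact operator, then some $\Phi_u$ is injective if and only if the seminorms $\|\cdot\|_\rho$ separate the points of $A*_DB$.
\end{theorem}

\begin{proof}
The upper bound holds because $\rho\Phi_u$ factors through the amalgamated free product defining $\|\cdot\|_\rho$.

Put $E=C^*(q_1(A),q_2(B))$, and let $w$ lie in the algebraic unital free product of $A$ and $B$. For a unital representation $\lambda$ of $E$ and a unitary $U$ on its space, let $w(\lambda,U)$ be the result of substituting $\lambda q_1(a)$ for $a\in A$ and $U\lambda q_2(b)U^*$ for $b\in B$. We first show that, for irreducible $\rho$ on $H$, there are projections $P_k\in B(H)$ with
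\begin{equation}\label{symmetry}
\|[P_k,\rho q_1(d)]\|\to0,\qquad\liminf_k\|w(\rho,1-2P_k)\|\ge\|w\|_{\dot\rho}
\end{equation}
for all $d\in D$ and all such $w$. We may assume that $H$ is infinite-dimensional.

Let $\lambda$ be a unital representation of $E$ with the same kernel as $\dot\rho|_E$. Let $\sigma$ be a unital representation of $A*_DB$ with $\|\sigma(w)\|=\|w\|_{\dot\rho}$. Take both on separable spaces and of infinite multiplicity. Voiculescu's theorem \cite{Vo} says that two unital representations of a separable algebra on separable spaces are approximately unitarily equivalent when they give every element the same rank. Hence there are unitaries $V_k,W_k$ with
\[
V_k\lambda q_1(a)V_k^*\to\sigma(a),\qquad W_k\lambda q_2(b)W_k^*\to\sigma(b)
\]
in norm. The unitaries $U_k=V_k^*W_k$ asymptotically commute with $\lambda q_1(D)$, and $\|w(\lambda,U_k)\|\to\|w\|_{\dot\rho}$.

Choose a separable $\rho(E)$-invariant subspace $H_0$ on which all essential norms of elements of $\rho(E)$ are attained, and let $\rho_0$ be the resulting representation of $E$. By Voiculescu's theorem again, $\rho_0$ is approximately unitarily equivalent to $\rho_0\oplus\lambda\oplus\lambda$. Use this equivalence to transport the symmetries
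\[
1\oplus\begin{pmatrix}0&U_k\\U_k^*&0\end{pmatrix}
\]
to $H_0$, extend them by $1$ to $H$, and write them as $1-2P_k$. Before transport, the value of $w$ has $w(\lambda,U_k)$ as a direct summand. This proves \eqref{symmetry}.

Now fix finitely many $w$, finitely many $d\in q_1(D)$, and $\eta>0$. Choose finitely many inequivalent irreducible representations $\rho_i$ on $H_i$ which attain the numbers $\sup_\rho\|w\|_{\dot\rho}$ to within $\eta$. The algebra $\bigoplus B(H_i)$ is a direct summand of $C^{**}$. By \eqref{symmetry}, it contains a projection $P=\bigoplus P^{(i)}$ with
\[
\|[P,d]\|<\eta,\qquad\max_i\|w(\rho_i,1-2P^{(i)})\|>\sup_\rho\|w\|_{\dot\rho}-2\eta.
\]

Kaplansky's density theorem gives positive contractions $h_\nu\in C$ converging strongly to $P$, and elements $c_{\nu,d}\in C$ of norm at most $\eta$ converging weak* to $[P,d]$. Then $[h_\nu,d]-c_{\nu,d}\to0$ weakly in $C$. Passing to convex combinations, we may assume that $\|[h_\nu,d]\|<2\eta$ and that $h_\nu$ still converges strongly to $P$.

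The unitaries $u_\nu=\exp(i\pi h_\nu)$ converge $*$-strongly to $1-2P$ and satisfy $\|[u_\nu,d]\|\le2\pi\eta$. The norm is strongly lower semicontinuous. So for large $\nu$, the value of each chosen $w$ at $u_\nu$ has norm greater than $\sup_\rho\|w\|_{\dot\rho}-2\eta$.

Let the finite sets exhaust countable dense sets, and let $\eta\to0$. The $\eps$-test, or the usual diagonal argument in $\prod C_n/\sum C_n$, gives a unitary $u$ that commutes with $q_1(D)$ and satisfies the lower bound.
\end{proof}

\begin{corollary}\label{prime}
Let $C$ be an ultraproduct of unital prime C*-algebras. Suppose that $q_1$ and $q_2$ are injective, and that $\dim pCp=\infty$ for every nonzero projection $p\in q_1(A)\cup q_2(B)$. Then $\Phi_u:A*_DB\to C$ is injective for some unitary $u\in C\cap q_1(D)'$.
\end{corollary}

\begin{proof}
A prime C*-algebra satisfies $\sup_{\|x\|\le1}\|axb\|=\|a\|\|b\|$ \cite{Ma}, so $C$ is prime. Thus every nonempty open subset of its primitive ideal space is dense. That space is a Baire space. Applying this to the sets $\{J:\|x+J\|>\|x\|/2\}$ for countably many $x\ne0$, we see that each separable subalgebra $E\subseteq C$ is represented faithfully by some irreducible representation $\rho$ of $C$.

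There are only countably many unitary equivalence classes of projections in $A$ and in $B$. So we can choose $E\supseteq q_1(A)\cup q_2(B)$ with $\dim pEp=\infty$ for all the projections $p$ in the statement. Then neither $\rho q_1(A)$ nor $\rho q_2(B)$ contains a nonzero finite rank projection, and hence neither contains a nonzero compact operator. Therefore $\|w\|_{\dot\rho}=\|w\|$, and Theorem \ref{rotate} applies.
\end{proof}

\begin{remark}
The condition on projections is automatic when the $C_n$ are simple and infinite-dimensional. For example, $A*_DB$ embeds unitally in the ultrapower of the Jiang--Su algebra, or of a Cuntz algebra, exactly when $A$ and $B$ do so compatibly. The case $C=\Qw$ gives the criteria of Li--Shen and Shulman.

For $C_n=M_{k_n}$, the condition excludes projections of bounded rank, and the corollary changes neither the $k_n$ nor the unitary equivalence classes of the two models. Neither primeness nor the condition on projections can be omitted. In $\C^2*_\C\C^2$ a generating projection is neither central nor minimal, so it cannot be sent to such a projection of $C$ by an embedding.
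\end{remark}

\subsection{$D$ Is a Nuclear C*-algebra}

\begin{theorem}\label{main}
Let $A\supseteq D\subseteq B$, where $D$ is nuclear and all its quotients satisfy the UCT. The following are equivalent.
\begin{enumerate}
\item $A*_DB$ is MF.
\item There are unital embeddings \eqref{models} that induce the same map on the Cuntz semigroup of $D$.
\item For every $k$ and every self-adjoint $d\in M_k(D)$, there are unital embeddings \eqref{models} such that $q_1(d)$ and $q_2(d)$ are unitarily equivalent.
\item $M_k(A)*_{C^*(1,d)}M_k(B)$ is MF for every $k$ and every self-adjoint $d\in M_k(D)$.
\end{enumerate}
Moreover, if unital embeddings $q_1:A\to\Qw$ and $q_2:B\to\Qw$ are isospectral on $D$, then $q_1$ and a unitary conjugate of $q_2$ extend to an embedding of $A*_DB$ into $\Qw$.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem \ref{unique} and Corollary \ref{prime}. Restriction of a matrix model shows that (1) implies (2) and (3). By Section 2.1, condition (3) may be read in $\Qw$.

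$(2)\Rightarrow(1)$. The countably many Cuntz equivalences in Lemma \ref{weyl}(a) hold in a separable subalgebra containing $q_1(A)$ and $q_2(B)$. Embed it in $\Qw$ and apply the last assertion.

$(3)\Leftrightarrow(4)$. Under (3), we can conjugate the embeddings of $M_k(A)$ and $M_k(B)$ into $M_k(\Qw)\cong\Qw$ so that they agree on $d$. Corollary \ref{prime} gives (4). Conversely, embed the algebra in (4) unitally in $M_k(\Qw)$. All unital embeddings of $M_k$ there are conjugate. So the restrictions to $M_k(A)$ and $M_k(B)$ are conjugate to amplifications of embeddings of $A$ and $B$, which gives (3). This equivalence holds for every $D$.

$(3)\Rightarrow(1)$. Let $(d_j)$ be a sequence dense in the self-adjoint matrices over $D$ of all sizes. For each $l$, choose real numbers $c_j$ such that the elements $d_j+c_j$, $j\le l$, have disjoint spectra. Apply (3) to $d=\bigoplus_{j\le l}(d_j+c_j)$, obtaining embeddings $q_1^l$ and $q_2^l$ into $\Qw$.

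The block projections are continuous functions of $d$. A unitary conjugating $q_1^l(d)$ to $q_2^l(d)$ is therefore block diagonal. Hence $q_1^l(d_j)$ and $q_2^l(d_j)$ are unitarily equivalent for $j\le l$. The sequences $(q_1^l)$ and $(q_2^l)$ define embeddings into $(\Qw)_\omega\cong\Q_{\omega\otimes\omega}$ that are isospectral on $D$. Since $\omega\otimes\omega$ is again a free ultrafilter on a countable set, the last assertion gives (1).
\end{proof}

\begin{corollary}
Let $D$ be as in Theorem \ref{main}. Whether $A*_DB$ is MF depends on the two inclusions only through the maps they induce on Cuntz semigroups. In particular, if $A$ is MF and unital embeddings $\iota_1,\iota_2:D\to A$ induce the same such map, then the amalgamated free product of two copies of $A$ along $\iota_1$ and $\iota_2$ is MF.
\end{corollary}

\begin{proof}
Condition (2) depends only on these maps. For the second statement take $q_1=q_2$.
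\end{proof}

\begin{remark}
We have not been able to remove the UCT assumption. Without it, the case $A=B=\Q$ would imply that two unital embeddings of a nuclear algebra into $\Q$ with the same trace are approximately unitarily equivalent. As far as we know, this is open.
\end{remark}

\subsection{$D$ Is an Exact C*-algebra}

We finish by showing that nuclearity cannot be weakened to exactness. The linear group $\Gamma=\Z^3\rtimes SL_3(\Z)$ is exact and has property (T) \cite{BHV}. Fix a finite set $S\subseteq\Gamma$ and $c>0$ such that, in every unitary representation, each vector $\xi$ lies within $c\max_{s\in S}\|s\xi-\xi\|$ of the invariant vectors. Define an endomorphism of $\Gamma$ by $\alpha(v,g)=(2v,g)$. Let $\|\cdot\|_2$ be the trace seminorm on $\Qw$.

The next lemma is the Kazhdan projection argument behind the non-MF groups presented by Eckhardt \cite{Ec}. That paper describes its origin and the parallel work of Sauer.

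\begin{lemma}\label{kazhdan}
Let $\rho:\Gamma\to U(\Qw)$ be a homomorphism, and suppose that $\rho\circ\alpha=\Ad t\circ\rho$ for a unitary $t\in\Qw$. Then
\[
\|[\rho(g),y]\|_2\le2c\max_{s\in S}\|[\rho(\alpha(s)),y]\|_2\qquad(g\in\Gamma,\ y\in\Qw).
\]
\end{lemma}

\begin{proof}
Represent $\rho(\Gamma)$, $t$ and $y$ in a sequence of matrix subalgebras $C_n\subseteq\Q$. Conjugation gives a homomorphism from $C^*(\Gamma)$ to the finite C*-algebra $\prod_\omega B(L^2(C_n))$. Let $P\le P'$ be the images of the Kazhdan projections of $\Gamma$ and $\alpha(\Gamma)$. They are conjugate by the unitary induced by $t$, so finiteness gives $P=P'$. Thus $\Gamma$ and $\alpha(\Gamma)$ have the same invariant vectors in the ultraproduct of the spaces $L^2(C_n)$. Apply the choice of $c$ to the representation composed with $\alpha$ and to the vector represented by $y$.
\end{proof}

\begin{theorem}
There are MF algebras $A\supseteq D\subseteq B$, with $D$ simple, exact, monotracial and KK-equivalent to $C(\mathbb T)$, for which conditions (2)--(4) of Theorem \ref{main} hold but $A*_DB$ has no nonzero MF quotient.
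\end{theorem}

\begin{proof}
\emph{Two models of $\Gamma$.} Let $\rho_1,\rho_2:\Gamma\to U(\Qw)$ come from the regular representations of $(\Z/N)^3\rtimes SL_3(\Z/N)$, with $N=3^n$ and $N=2^n$ respectively. Both induce the canonical trace. Hence the image of $C^*(\rho_j(\Gamma))$ in $\Qw/J_1^-$ is $C_r^*(\Gamma)$.

For odd $N$, the map $\alpha$ induces an automorphism of the finite group. So there is a unitary $t$ with $\rho_1\circ\alpha=\Ad t\circ\rho_1$. For even $N$, the image of $\alpha$ has index $8$. Its indicator functions define a projection $y$ of trace $1/8$ commuting with $\rho_2(\alpha(\Gamma))$. For $g_0=((1,0,0),1)$, the projections $y$ and $\rho_2(g_0)y\rho_2(g_0)^*$ are orthogonal, so $\|[\rho_2(g_0),y]\|_2=1/2$.

\emph{The algebra $D$.} Fix $\delta>0$ with $(8c+4)\delta<1/2$. Choose a positive element $k\in\Q$ with spectrum $[0,1]$ and $\|1-k\|_2<\delta$. Let $D_0$ be the unitization of $C_0(0,1]\otimes C_r^*(\Gamma)$. It has a faithful tracial state given by $\tau_0(f\otimes\lambda_g)=\tr(f(k))\delta_{g,1}$.

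Let $D$ be the reduced free product of $(D_0,\tau_0)$ and $C(\mathbb T)$ with Haar measure. A reduced free product for faithful traces is simple and monotracial if one factor contains a Haar unitary and the other is not $\C$ \cite{Dy1}. It is exact if the factors are \cite{Dy2}, and the quotient map from the full free product is a KK-equivalence \cite{FG}. Since $D_0$ is unitally homotopy equivalent to $\C$, the inclusion $C(\mathbb T)\subseteq D$ is a KK-equivalence. In particular $K_0(D)=\Z[1]$.

By Lemma \ref{weyl}(b), any two unital embeddings of $D$ into $\Qw$ are isospectral. So (2)--(4) hold for every pair of MF algebras containing $D$.

\emph{The factors.} A quasicentral approximate unit and the $\eps$-test give a positive contraction $e_j\in J_1^-$ that commutes with $\rho_j(\Gamma)$ and acts as a unit on $C^*(\rho_j(\Gamma))\cap J_1^-$. By (Q1), take a unital copy of $\Q$ commuting with $e_j$ and $\rho_j(\Gamma)$, and let $k_j$ be the image of $k$ in it. Put $h_j=(1-e_j)k_j$. Then $\|1-h_j\|_2<\delta$. Since $h_j$ annihilates $C^*(\rho_j(\Gamma))\cap J_1^-$, the formula
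\[
\phi_j(f\otimes\lambda_g)=f(h_j)\rho_j(g)
\]
defines a unital homomorphism $D_0\to\Qw$. It induces $\tau_0$ and is therefore injective.

Choose a separable unital algebra $A_j\subseteq\Qw$ containing $\phi_j(D_0)$ and $\rho_j(\Gamma)$, with $t\in A_1$ and $y\in A_2$. Enlarge it so that it has real rank zero, contains a unital copy of $\Q$, and has comparison of projections by rank. Then the limit trace is its only tracial state. Take a matrix model of $A_j$ along which norms converge. Traces converge as well, by uniqueness.

By the theorem of Collins and Male \cite{CM}, adjoining Haar random unitaries to a tuple of matrices that converges in norm and trace almost surely gives a tuple converging in the same sense to the reduced free product with a Haar unitary. Apply this to finitely many generators of $\phi_j(D_0)$. We obtain a unitary $u_j$ in the matrix quotient with $C^*(\phi_j(D_0),u_j)\cong D$, compatibly with $\phi_j$. The algebras $A=C^*(A_1,u_1)$ and $B=C^*(A_2,u_2)$ are MF and contain $D$.

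\emph{The obstruction.} Suppose that there is a unital homomorphism $A*_DB\to\Qw$, and keep the same letters for the images. It preserves the unique traces of $A_1$ and $A_2$. The amalgamation gives $h_1\rho_1(g)=h_2\rho_2(g)$, so $\|\rho_1(g)-\rho_2(g)\|_2\le2\delta$ for all $g$. Consequently
\[
\|[\rho_1(\alpha(s)),y]\|_2\le4\delta\quad(s\in S),\qquad\|[\rho_1(g_0),y]\|_2\ge\tfrac12-4\delta.
\]
Lemma \ref{kazhdan} gives $\frac12-4\delta\le8c\delta$, contrary to the choice of $\delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAP} C. Akemann, J. Anderson and G. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. 38 (1986).
\bibitem{Ar} W. Arveson, \emph{Notes on extensions of C*-algebras}, Duke Math. J. 44 (1977).
\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.
\bibitem{BK} B. Blackadar and E. Kirchberg, \emph{Generalized inductive limits of finite-dimensional C*-algebras}, Math. Ann. 307 (1997).
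\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem{DE} M. Dadarlat and S. Eilers, \emph{Asymptotic unitary equivalence in KK-theory}, K-Theory 23 (2001).
\bibitem{DH} H. Ding and D. Hadwin, \emph{Approximate equivalence in von Neumann algebras}, Sci. China Ser. A 48 (2005).
\bibitem{Dy1} K. Dykema, \emph{Simplicity and the stable rank of some free product C*-algebras}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{Dy2} K. Dykema, \emph{Exactness of reduced amalgamated free product C*-algebras}, Forum Math. 16 (2004).
\bibitem{Ec} C. Eckhardt, \emph{Non-MF groups and non-finite full group C*-algebras}, arXiv:2608.28772.
\bibitem{Fa} I. Farah, \emph{A new bicommutant theorem}, Pacific J. Math. 288 (2017).
\bibitem{FG} P. Fima and E. Germain, \emph{The KK-theory of amalgamated free products}, Adv. Math. 369 (2020).
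\bibitem{Ga} J. Gabe, \emph{Classification of $\mathcal O_\infty$-stable C*-algebras}, Mem. Amer. Math. Soc. 293 (2024).
\bibitem{HLS} D. Hadwin, Q. Li and J. Shen, \emph{Topological free entropy dimensions in nuclear C*-algebras and in full free products of unital C*-algebras}, Canad. J. Math. 63 (2011).
\bibitem{HW} S. Hua and S. White, \emph{Uniqueness for embeddings of nuclear C*-algebras into type II$_1$ factors}, arXiv:2601.08779.
\bibitem{KR1} E. Kirchberg and M. R{\o}rdam, \emph{Purely infinite C*-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. 15 (2005).
\bibitem{KR2} E. Kirchberg and M. R{\o}rdam, \emph{Central sequence C*-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014).
\bibitem{LS} Q. Li and J. Shen, \emph{Unital full amalgamated free products of MF algebras}, arXiv preprint, June 2010.
\bibitem{Ma} M. Mathieu, \emph{Elementary operators on prime C*-algebras. I}, Math. Ann. 284 (1989).
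\bibitem{MN1} R. Meyer and R. Nest, \emph{C*-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. 2 (2009); arXiv:0712.1426.
\bibitem{MN2} R. Meyer and R. Nest, \emph{C*-algebras over topological spaces: filtrated K-theory}, Canad. J. Math. 64 (2012); arXiv:0810.0096.
\bibitem{Ro} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. 231 (2012).
\bibitem{Sc} C. Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. 192 (2020).
\bibitem{Sh} T. Shulman, \emph{The MF property for amalgamated free products}, arXiv:2603.13564.
\bibitem{Vo} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976). For Hadwin's formulation in terms of ranks, see Theorem II.5.8 of K. Davidson, \emph{C*-Algebras by Example}, Amer. Math. Soc., 1996.
\end{thebibliography}

\end{document}
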